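# Gaussian Sensor Networks with Analog Transmission and Bandwidth Compression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Analog transmission is an optimal strategy for the Gaussian sensor network when one channel use is available per source sample. With $M$ sensors and fixed total power, its distortion decays as $1/M$. With only $\kappa<1$ channel uses per sample, the known lower bound decays as $M^{-\kappa}$, while separate source and channel coding cannot beat order $1/\log M$. In this paper we show that the optimal distortion is polylogarithmic in $M$ for every $\kappa<1$. We give an analog strategy with distortion $(\log M)^{-2+o(1)}$. We then prove that no code, of any block length, has distortion below $(\log M)^{-C/(1-\kappa)}$, where $C$ is an absolute constant. The polynomial decay exponent therefore drops from one to zero as soon as the bandwidth ratio falls below one. The exact power of the logarithm remains open.

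## I. Introduction

The Gaussian sensor network models a system in which many nodes observe noisy copies of one source and report to a common receiver over a multiple access channel. The digital approach is to quantize each observation and protect it with a channel code. Gastpar and Vetterli showed, using the rate-distortion function of the CEO problem [1], that its distortion can decay no faster than $1/\log M$ in the number of sensors [2], [3]. If the sensors send their observations uncoded, however, the channel averages out the observation noise and the distortion decays as $1/M$. This strategy is exactly optimal when the source and channel bandwidths match [4].

Much less is known when the bandwidths differ. The lower bound of [3] holds for every bandwidth ratio, and was shown there to give the right scaling in matched cases. Lattice codes can exploit additional channel uses [5]. Analog strategies are also order optimal in statistical versions of the problem, given enough channel uses [6]. Under bandwidth compression, with $\kappa<1$ channel uses per sample, the bound of [3] allows a decay of $M^{-\kappa}$. We know of no earlier lower bound of larger order, and of no strategy that beats order $1/\log M$. Even the existence of polynomial decay has therefore been unresolved.

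In this paper we answer this question. Our strategy shares its use of uncoded transmission with the analog feedback strategy that El Ayach and Heath used for interference alignment [7], building on [8]; see also [9]. There, several nodes send unquantized coefficients over a shared channel through known spreading matrices. The receiver applies least squares, and the residual error acts as extra noise that costs only a bounded amount of rate. In our achievability proof, the sensors spread an unquantized function of their observations, chosen so that least squares succeeds with fewer equations than unknowns. For the converse, we show that every code behaves, up to a small loss of information, like analog transmission of a low degree polynomial of the source. We then show that such a polynomial cannot compress.

Several tools come from earlier work. Unbiased estimation of an approximating polynomial is used in [10], and linear compression of mostly discrete vectors in [11]. The auxiliary noisy source in our converse is due to Ozarow [12] and was applied to bandwidth mismatch in [13]. Bounding the image of a polynomial map through critical points follows Yomdin [14], and random test vectors for algebraic families go back to [15]. The main new ingredient is Lemma 6, an entropy bound for polynomial maps whose error per dimension does not depend on the dimension.

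We use the following notation. Bold upper and lower case letters are matrices and vectors, $\|\cdot\|$ is the Euclidean norm, and $\|\cdot\|_F$ is the Frobenius norm. We write $\lfloor\cdot\rceil$ for rounding to the nearest integer and $\gamma$ for the standard Gaussian measure. Scalar functions act on vectors entrywise, and logarithms are natural.

## II. System Model and Background

In this section we define the network and recall the known bounds.

### A. Sensor Network Model

The source is $\mathbf s\sim\mathcal N(\mathbf 0,\mathbf I_n)$. Sensor $m\in\{1,\dots,M\}$ observes
$$\mathbf r_m=\mathbf s+\sigma\mathbf w_m,$$
where $\sigma>0$. It sends $\mathbf x_m\in\mathbb R^k$, which is any function of $\mathbf r_m$ and of private randomness. The receiver observes
$$\mathbf y=\sum_{m=1}^M\mathbf x_m+\mathbf z .$$
The vectors $\mathbf s,\mathbf w_1,\dots,\mathbf w_M,\mathbf z$ are independent and standard Gaussian. There is no feedback, and the total power constraint is
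$$\sum_m\mathbb E\|\mathbf x_m\|^2\le kP .$$
The distortion of a code is $D=\frac1n\mathbb E\|\mathbf s-\hat{\mathbf s}(\mathbf y)\|^2$. For a bandwidth ratio $\kappa$, let $D^*(M)$ be the infimum of $D$ over all $n$, all $k\le\kappa n$, and all codes. We keep $\kappa,\sigma,P$ fixed as $M$ grows.

### B. Analog Transmission

When $k=n$, each sensor can send a scaled copy of $\mathbf r_m$. This gives
$$D=\Big(1+\frac{MP}{1+\sigma^2+P\sigma^2}\Big)^{-1}. \tag{1}$$
For any $\kappa$, allowing the sensors to cooperate gives the lower bound [3]
$$D^*(M)\ge\frac{\sigma^2}{M+\sigma^2}+\frac{M}{M+\sigma^2}(1+MP)^{-\kappa}. \tag{2}$$
Hence $D^*(M)=\Theta(1/M)$ for $\kappa\ge1$. In Sections III and IV we take $0<\kappa<1$.

## III. Estimation with Compressed Analog Transmission

In this section we construct an analog strategy and bound its distortion. Implied constants may depend on $\kappa,\sigma,P$.

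### A. Analog Strategy

The strategy makes the noiseless average of the transmitted symbols a staircase function of the source. Most entries of this average are then nearly integers, and such vectors can be recovered from fewer than $n$ linear measurements.

Fix a small step size $\Delta$ and a large constant $c_1$. Set
$$\ell=\log(1/\Delta),\quad R=4\sqrt\ell,\quad N=R/\Delta+1,\quad n=\lceil c_1\ell\rceil,\quad k=\lfloor\kappa n\rfloor,$$
$$\eta=\kappa/24,\qquad\theta=(20Nn)^{-8/\kappa},\qquad\zeta=\theta/(16n^{3/2}).$$
Both $\log(1/\theta)$ and $\log(1/\zeta)$ are $O(\ell)$. The edges of the staircase form the set
$$\mathcal T=\{s\in\mathbb R:\operatorname{dist}(s/\Delta,\mathbb Z+\tfrac12)<\eta\}.$$
Let $\mathcal C$ be the set of vectors in $[-N,N]^n$ with at most $k/4$ non-integer entries. The strategy needs two lemmas, both for sufficiently small $\Delta$.

**Lemma 1.** *There are real polynomials $p$ and $f$ with the following properties, where $w\sim\mathcal N(0,1)$.*

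1. *$|p(s)-s/\Delta|\le1$ on $[-R,R]$, and $|p(s)-\lfloor s/\Delta\rceil|\le\zeta$ on $[-R,R]\setminus\mathcal T$.*
2. *$\mathbb E f(s+\sigma w)=p(s)$ for every real $s$.*
3. *For $s\sim\mathcal N(0,1)$ independent of $w$, the number $V=1+\mathbb E f(s+\sigma w)^2$ satisfies $\log V=O(\ell^3/\Delta)$.*

*Proof:* See Appendix A. ∎

**Lemma 2.** *There is a $k\times n$ matrix $\mathbf\Psi$ with $\|\mathbf\Psi\|_F\le2n$ such that $\|\mathbf\Psi(\mathbf v-\mathbf v')\|\ge\theta$ whenever $\mathbf v,\mathbf v'\in\mathcal C$ and $\|\mathbf v-\mathbf v'\|\ge1$.*

*Proof:* See Appendix B. ∎

Sensor $m$ sends the unquantized vector
$$\mathbf x_m=\alpha\,\mathbf\Psi f(\mathbf r_m),\qquad\alpha^2=\frac{kP}{4n^3VM},$$
which meets the power constraint. The receiver solves a least squares problem over $\mathcal C$:
$$\hat{\mathbf v}\in\arg\min_{\mathbf v\in\mathcal C}\Big\|\frac{\mathbf y}{\alpha M}-\mathbf\Psi\mathbf v\Big\|,\qquad\hat{\mathbf s}=\Delta\hat{\mathbf v}.$$

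### B. Distortion with Analog Transmission

**Theorem 3.** *For every $\kappa\in(0,1)$,*
$$D^*(M)=O\Big(\frac{(\log\log M)^6}{(\log M)^2}\Big).$$

*Proof:* Take $\Delta=c_2(\log\log M)^3/\log M$. For a large enough constant $c_2$, Lemma 1 gives $V\le\sqrt M$. Given $\mathbf s$, the vectors $f(\mathbf r_m)$ are independent with mean $p(\mathbf s)$. Therefore
$$\frac{\mathbf y}{\alpha M}=\mathbf\Psi p(\mathbf s)+\mathbf e,\qquad\mathbb E\|\mathbf e\|^2\le\frac{4n^3V}{M}\Big(1+\frac1P\Big).$$

We declare a failure if any of the following occurs. Each has probability at most $\Delta^4$ for large $M$.

- Some $|s_i|$ exceeds $R$. This has probability at most $2ne^{-8\ell}$.
- More than $k/4$ entries of $\mathbf s$ lie in $\mathcal T$. Each entry does so with probability at most $3\eta=\kappa/8$, so the Chernoff bound applies once $c_1$ is large.
- $\|\mathbf e\|>\theta/8$. Markov's inequality applies because $1/\theta$ is at most a fixed power of $\log M$.

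Suppose there is no failure. Let $v_i=p(s_i)$ if $s_i\in\mathcal T$, and $v_i=\lfloor s_i/\Delta\rceil$ otherwise. Then $\mathbf v\in\mathcal C$ and
$$\|\mathbf\Psi(p(\mathbf s)-\mathbf v)\|\le2n^{3/2}\zeta=\theta/8 .$$
So $\mathbf v$ has least squares residual at most $\theta/4$, and hence $\|\mathbf\Psi(\hat{\mathbf v}-\mathbf v)\|\le\theta/2$. Lemma 2 gives $\|\hat{\mathbf v}-\mathbf v\|<1$. It follows that $|\hat s_i-s_i|\le2\Delta$ for every $i$.

We always have $|\hat s_i|\le R+1$. By the Cauchy–Schwarz inequality, failures add $O(\Delta^2)+O(R^2\Delta^4)$ to the distortion. Thus $D=O(\Delta^2)$. ∎

Theorem 3 improves on every separation based strategy by almost a factor of $\log M$, and its block length is only $O(\log\log M)$.

## IV. Distortion with Arbitrary Codes

In this section we show that longer or more elaborate codes cannot give polynomial decay. All implied constants here and in Appendices C–E are absolute.

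### A. Reduction to Analog Transmission

Let $L_0$ be a large absolute constant, and define
$$L=\Big\lceil\max\Big\{L_0,\ P,\ \log(MP),\ \frac{\log(MP)}{\log(1+\sigma^2)}\Big\}\Big\rceil. \tag{3}$$
Running $4L$ copies of a code in parallel changes neither its power nor its distortion. If $k<n/2$, we then append unused channel uses. We may therefore assume
$$k=Lb\ \text{ for an integer } b\ge2,\qquad \frac n2\le k\le n,\qquad 1-\frac kn\ge\frac{1-\kappa}2. \tag{4}$$

For $0<\delta\le1$, define the auxiliary observation $\mathbf o=\mathbf s+\delta\mathbf n$. Here $\mathbf n$ is standard Gaussian and independent of everything else.

**Lemma 4.** *For every code there is a polynomial map $\mathbf q:\mathbb R^n\to\mathbb R^k$ of degree at most $L$, with $\mathbb E\|\mathbf q(\mathbf s)\|^2\le ke^L$, such that $\mathbf y'=\mathbf q(\mathbf s)+\mathbf z$ satisfies*
$$I(\mathbf o;\mathbf y)\le I(\mathbf o;\mathbf y')+O(n\log L).$$

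*Proof:* See Appendix C. ∎

### B. Lower Bound on Distortion

Let $\mathbf A(\mathbf u)$ be the $k\times n$ derivative of $\mathbf q$ at $\mathbf u$, and let
$$J(\mathbf u)=\det\big(\mathbf I_k+\mathbf A(\mathbf u)\mathbf A(\mathbf u)^T\big)^{1/2}\ge1 .$$
The next two lemmas compare the entropy of $\mathbf y'$ with $\mathbb E\log J(\mathbf s)$. They hold under (4) for every $\mathbf q$ with the degree and second moment given in Lemma 4.

**Lemma 5.** $h(\mathbf y'\mid\mathbf o)\ge\mathbb E\log J(\mathbf s)-k\log(1/\delta)-O(n\log L)$.

*Proof:* See Appendix D. ∎

**Lemma 6.** $h(\mathbf y')\le\mathbb E\log J(\mathbf s)+O(n\log L)$.

*Proof:* See Appendix E. ∎

**Theorem 7.** *There is an absolute constant $C$ such that, for all $M,\sigma,P$ and all $\kappa<1$,*
$$D^*(M)\ge L^{-C/(1-\kappa)},$$
*where $L$ is given by (3).*

*Proof:* Consider a code with distortion $D\le1$. We have $D>0$ by (2), so we may take $\delta^2=D$. Then $\mathbb E\|\mathbf o-\hat{\mathbf s}(\mathbf y)\|^2=2n\delta^2$, and the maximum entropy bound gives
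$$I(\mathbf o;\mathbf y)\ge\frac n2\log\frac{1+\delta^2}{2\delta^2}\ge n\log\frac1\delta-n .$$
On the other hand, Lemmas 4–6 give
$$I(\mathbf o;\mathbf y)\le h(\mathbf y')-h(\mathbf y'\mid\mathbf o)+O(n\log L)\le k\log\frac1\delta+O(n\log L).$$
Hence $(n-k)\log(1/\delta)\le O(n\log L)$. The result follows from (4). ∎

**Corollary 8.** *Fix $\sigma$ and $P$. For $0<\kappa<1$ we have $D^*(M)=(\log M)^{-\Theta(1)}$. Moreover,*
$$\lim_{M\to\infty}\frac{\log(1/D^*(M))}{\log M}=\begin{cases}1,&\kappa\ge1,\\ 0,&0<\kappa<1.\end{cases}$$

*Proof:* Since $L=O(\log M)$, Theorems 3 and 7 give the claims for $\kappa<1$. Equations (1) and (2) give the claim for $\kappa\ge1$. ∎

In summary, the cooperative bound (2) is far from tight for every $\kappa<1$. The receiver has an SNR of order $M$, but noise at the sensors limits this gain to components of the source of degree $O(\log M)$. These components are too smooth to fold $n$ dimensions into $k<n$ at a fine resolution.

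## V. Conclusions

In this paper we showed that the optimal distortion of the Gaussian sensor network is polylogarithmic in the number of sensors under any amount of bandwidth compression. The $1/M$ decay of analog transmission therefore requires a full channel use per source sample. Analog transmission is still useful below that threshold, where it beats every separation based strategy. We have not determined the power of the logarithm: our bounds place it between $2$ and $C/(1-\kappa)$. The converse also does not cover feedback from the receiver to the sensors.

## Appendix A: Proof of Lemma 1

Let $g\sim\mathcal N(0,1)$ and $a=\eta/(2\sqrt{\log(6/\zeta)})$. Define
$$\varphi(s)=\mathbb E\lfloor s/\Delta+ag\rceil .$$
For $s\notin\mathcal T$, the rounded value equals $\lfloor s/\Delta\rceil$ unless $a|g|\ge\eta$. It always differs from $\lfloor s/\Delta\rceil$ by at most $1+a|g|$. The Cauchy–Schwarz inequality gives
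$$|\varphi(s)-\lfloor s/\Delta\rceil|\le3e^{-\eta^2/(4a^2)}=\zeta/2 .$$

The function $\varphi(s)-s/\Delta$ is a Gaussian smoothing of a function bounded by $1/2$. It is therefore entire, bounded by $1/2$ on the real line, and bounded by $e^{1/2}/2<1$ for $|\operatorname{Im}s|\le a\Delta$.

We use Bernstein's theorem [16, Thm. 8.2]. It states that a function analytic and bounded by $1$ in the Bernstein ellipse of parameter $\varrho$ is within $2\varrho^{-d}/(\varrho-1)$ of its degree $d$ Chebyshev truncation on $[-1,1]$. Rescale to $[-R,R]$ and take $\varrho=1+a\Delta/R$. This gives a real polynomial $p$ with $|p-\varphi|\le\zeta/2$ on $[-R,R]$, of degree
$$d=O\Big(\frac R{a\Delta}\log\frac R{a\Delta\zeta}\Big)=O(\ell^2/\Delta).$$
Property 1 follows.

Let $f(x)=\mathbb E\,p(x+i\sigma w')$, where $w'\sim\mathcal N(0,1)$ is independent of $w$. This is a real polynomial. Since $w+iw'$ is circularly symmetric, property 2 holds.

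Since $|p|\le N$ on $[-1,1]$, expanding $p$ in Chebyshev polynomials shows that its monomial coefficients have absolute sum at most $Ne^{O(d)}$. Gaussian moments of order $2d$ are $e^{O(d\log d)}$. Hence $\log V=O(d\log d)=O(\ell^3/\Delta)$. ∎

## Appendix B: Proof of Lemma 2

Draw $\mathbf\Psi$ with independent standard Gaussian entries. Then $\|\mathbf\Psi\|_F\le2n$ with probability at least $3/4$.

A difference $\mathbf v-\mathbf v'$ of norm at least $1$ lies in $[-2N,2N]^n$ and has at most $k/2$ non-integer entries. Round those entries to multiples of $\theta/n^2$. The rounded vector $\mathbf u$ has norm at least $1/2$. When $\|\mathbf\Psi\|_F\le2n$, rounding changes the image under $\mathbf\Psi$ by at most $\theta$.

There are at most $2^n(5N)^n(5Nn^2/\theta)^{k/2}$ rounded vectors. Each satisfies $\Pr(\|\mathbf\Psi\mathbf u\|\le2\theta)\le(4\theta)^k$. Since $k\ge\kappa n/2$, the union bound is at most
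$$(10Nn)^{2n}\theta^{k/2}\le4^{-n}.$$
Some realization therefore has both required properties. ∎

## Appendix C: Proof of Lemma 4

Let $\boldsymbol\mu(\mathbf s)=\mathbb E[\sum_m\mathbf x_m\mid\mathbf s]$, and let $\mathbf q$ be its Hermite expansion truncated at degree $L$. By the Cauchy–Schwarz inequality,
$$\mathbb E\|\mathbf q(\mathbf s)\|^2\le\mathbb E\Big\|\sum_m\mathbf x_m\Big\|^2\le MkP\le ke^L .$$
The normalized observation $\mathbf r_m/\sqrt{1+\sigma^2}$ has correlation $(1+\sigma^2)^{-1/2}$ with $\mathbf s$. By Mehler's formula, conditioning on $\mathbf s$ multiplies the degree $j$ Hermite component of $\mathbb E[\mathbf x_m\mid\mathbf r_m]$ by $(1+\sigma^2)^{-j/2}$. Thus
$$\mathbb E\|\boldsymbol\mu-\mathbf q\|^2\le(1+\sigma^2)^{-L}MkP\le k .$$
Given $\mathbf s$, the inputs are independent, so $\mathbb E\|\sum_m\mathbf x_m-\boldsymbol\mu\|^2\le kP$. Altogether,
$$\mathbb E\|\mathbf y-\mathbf q(\mathbf s)\|^2\le(P+2)k=O(Lk).$$

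Let $\mathbf c=\lfloor\mathbf q(\mathbf s)\rceil$, and let $\Omega$ be either $\mathbf o$ or a constant. Then
$$h(\mathbf y\mid\Omega)=H(\mathbf c\mid\Omega)-H(\mathbf c\mid\mathbf y,\Omega)+h(\mathbf y-\mathbf c\mid\mathbf c,\Omega).$$
The middle entropy lies between $0$ and $H(\mathbf c-\lfloor\mathbf y\rceil)$. The last lies between $h(\mathbf z)$ and $h(\mathbf y-\mathbf c)$. Both upper limits are $O(k\log L)$ by the second moment bound. Hence
$$|h(\mathbf y\mid\Omega)-H(\mathbf c\mid\Omega)|=O(k\log L).$$
The same argument applies to $\mathbf y'$. So $I(\mathbf o;\mathbf y)$ and $I(\mathbf o;\mathbf y')$ are both within $O(k\log L)$ of $I(\mathbf o;\mathbf c)$. ∎

## Appendix D: Proof of Lemma 5

Given $\mathbf o$, write $\mathbf s=\mathbf o/(1+\delta^2)+\delta'\boldsymbol\xi$. Here $\boldsymbol\xi$ is standard Gaussian and $\delta'^2=\delta^2/(1+\delta^2)\ge\delta^2/2$. Then $\mathbf y'=F(\boldsymbol\omega)$ is a polynomial of degree at most $L$ in the standard Gaussian vector $\boldsymbol\omega=(\boldsymbol\xi,\mathbf z)$.

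For a set $I$ of $k$ coordinates, let $d_I(\boldsymbol\omega)$ be the corresponding minor of the derivative of $F$. The Cauchy–Binet formula gives
$$\sum_I|d_I|\ge\det(\mathbf I_k+\delta'^2\mathbf A\mathbf A^T)^{1/2}\ge\delta'^kJ(\mathbf s).$$

Let $\pi$ be the density of $\mathbf y'$ given $\mathbf o$, and fix the coordinates outside $I$. By Bézout's theorem, each value of $F$ has at most $L^k$ preimages with $d_I\ne0$. The Gaussian density of $\boldsymbol\omega_I$ is at most $1$, so the area formula gives $\mathbb E[\pi(F)|d_I|\mid\mathbf o]\le L^k$. Summing over $I$,
$$\mathbb E\big[\pi(\mathbf y')\,\delta'^kJ(\mathbf s)\mid\mathbf o\big]\le2^{n+k}L^k .$$
Take logarithms, apply Jensen's inequality, and average over $\mathbf o$. ∎

## Appendix E: Proof of Lemma 6

We bound the volume of the likely values of $\mathbf y'$ by choosing a critical point in each fiber of the map $(\mathbf u,\mathbf z)\mapsto\mathbf q(\mathbf u)+\mathbf z$. The chosen point must have a small value of $J$. Imposing this directly is too costly, because $J^2$ can have degree of order $kL$. We instead certify it using a few random test vectors.

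**1) Definitions.** Let $\mathbf B(\mathbf u)=[\mathbf A(\mathbf u)\ \ \mathbf I_k]$, with singular values $\nu_1(\mathbf u)\ge\dots\ge\nu_k(\mathbf u)\ge1$. Then $J=\prod_i\nu_i$. Put $\epsilon=e^{-2L}$ and $\mathbf u^\xi=\sqrt{1-\epsilon^2}\,\mathbf u+\epsilon\boldsymbol\xi$, with $\boldsymbol\xi$ standard Gaussian. Define
$$\mathbf W(\mathbf u)=\mathbb E_\xi\big[(\mathbf A(\mathbf u^\xi)-\mathbf A(\mathbf u))(\mathbf A(\mathbf u^\xi)-\mathbf A(\mathbf u))^T\big],\qquad\mathbf G=\mathbf B\mathbf B^T+\mathbf W .$$
The entries of $\mathbf G$ are polynomials of degree at most $2L$, and $\mathbf G\succeq\mathbf I_k$.

A polynomial $f$ of degree at most $L$ satisfies $\mathbb E\|\nabla f\|^2\le L\,\mathbb Ef^2$ and $\mathbb E(f(\mathbf s^\xi)-f(\mathbf s))^2\le2L\epsilon^2\,\mathbb Ef^2$, as its Hermite expansion shows. Hence
$$\mathbb E\|\mathbf A(\mathbf s)\|_F^2\le Lke^L,\qquad\mathbb E\operatorname{tr}\mathbf W(\mathbf s)\le k. \tag{5}$$

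Throughout, $j$ ranges over $1,\dots,L-4$. A *profile* $\tau=(\tau_j)$ is a list of numbers from $\{1,2,4,\dots\}$. It is *admissible* if all its entries are at most $e^{2L}$. An admissible entry has at most $4L$ possible values. The profile $\tau(\mathbf u)$ of a point has as its $j$th entry the least power of two that is at least $\nu_{jb}(\mathbf u)$. Write $\Lambda(\tau)=b\sum_j\log\tau_j$. Since the singular values are decreasing and at least $1$,
$$\Lambda(\tau(\mathbf u))\le\log J(\mathbf u)+k. \tag{6}$$

Let $T=L^5$. Independently draw standard Gaussian matrices $\mathbf R_j$ of size $k\times(j+1)b$, and standard Gaussian vectors $\mathbf g_{j1},\dots,\mathbf g_{jT}\in\mathbb R^k$. Let $\mathcal V_j$ be the column space of $\mathbf R_j$. Define the score
$$\phi_\tau(\mathbf u)=\frac{\|\mathbf u\|^2}n+\frac{\|\mathbf A(\mathbf u)\|_F^2}{ke^{2L}}+\frac{\operatorname{tr}\mathbf W(\mathbf u)}k+\frac1{LTk}\sum_j\frac1{\tau_j^2}\sum_{i=1}^T\ \min_{\boldsymbol\lambda\in\mathbf g_{ji}+\mathcal V_j}\boldsymbol\lambda^T\mathbf G(\mathbf u)\boldsymbol\lambda .$$
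Each minimizer is unique and depends smoothly on $\mathbf u$.

For an admissible value $t$, let $\mathcal E_{j,t}$ be the set of points $\mathbf u$ that satisfy both of the following conditions:

- $\nu_{(j+2)b}(\mathbf u)\ge L^3t$;
- there are $\boldsymbol\lambda_i\in\mathbf g_{ji}+\mathcal V_j$ with $\sum_{i=1}^T\|\mathbf B(\mathbf u)^T\boldsymbol\lambda_i\|^2\le16L^4Tkt^2$.

**2) Choice of test vectors.** We claim that some realization of the $\mathbf R_j$ and $\mathbf g_{ji}$ satisfies
$$\mathbb E\,\phi_{\tau(\mathbf s)}(\mathbf s)\le21L,\qquad\gamma(\mathcal E_{j,t})\le e^{-bT/2}\quad\text{for all }j,t. \tag{7}$$

For the first bound, fix $\mathbf u$ and work in the basis of left singular vectors of $\mathbf B(\mathbf u)$. Split $\mathbf R_j$ into its first $jb$ rows $\mathbf R'$ and the remaining rows $\mathbf R''$. Split $\mathbf g_{ji}$ into $\mathbf g'$ and $\mathbf g''$ in the same way. Let $\mathbf v=\mathbf R'^T(\mathbf R'\mathbf R'^T)^{-1}\mathbf g'$. The inverse Wishart mean gives
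$$\mathbb E\|\mathbf v\|^2=\frac{jb}{b-1}\le2L .$$
The vector $\boldsymbol\lambda=\mathbf g_{ji}-\mathbf R_j\mathbf v$ vanishes in its first $jb$ coordinates. Its remaining part $\mathbf g''-\mathbf R''\mathbf v$ has second moment matrix $(1+\mathbb E\|\mathbf v\|^2)\mathbf I\preceq3L\,\mathbf I$. Therefore
$$\mathbb E\,\boldsymbol\lambda^T\mathbf G(\mathbf u)\boldsymbol\lambda\le3L\big(k\,\tau_j(\mathbf u)^2+\operatorname{tr}\mathbf W(\mathbf u)\big).$$
With (5), the mean of $\phi_{\tau(\mathbf s)}(\mathbf s)$ over the source and the test vectors is at most $3+6L\le7L$. By Markov's inequality, the first bound in (7) holds with probability at least $2/3$.

For the second bound, fix $\mathcal V_j$ and a point $\mathbf u$ with $\nu_{(j+2)b}(\mathbf u)\ge L^3t$. The span of the top $(j+2)b$ left singular vectors of $\mathbf B(\mathbf u)$ contains a $b$-dimensional subspace orthogonal to $\mathcal V_j$. Let $\mathbf\Pi$ project onto this subspace. Every $\boldsymbol\lambda_i\in\mathbf g_{ji}+\mathcal V_j$ satisfies
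$$\|\mathbf\Pi\mathbf g_{ji}\|=\|\mathbf\Pi\boldsymbol\lambda_i\|\le\frac{\|\mathbf B(\mathbf u)^T\boldsymbol\lambda_i\|}{L^3t}.$$
So $\mathbf u\in\mathcal E_{j,t}$ forces $\sum_i\|\mathbf\Pi\mathbf g_{ji}\|^2\le16bT/L$. This sum is chi-squared with $bT$ degrees of freedom, so the event has probability at most $(16e/L)^{bT/2}\le e^{-bT}$. Integrating over $\mathbf u$ gives $\mathbb E\,\gamma(\mathcal E_{j,t})\le e^{-bT}$. By Markov's inequality and a union bound, the second bound in (7) fails with probability at most $4L^2e^{-bT/2}<1/3$.

Fix a realization that satisfies (7) and in which every $\mathbf R_j$ has full column rank.

**3) A small score implies a small Jacobian.** We show that, for every admissible $\tau$ and *every* $\mathbf u$,
$$\phi_\tau(\mathbf u)\le2L^3\quad\Longrightarrow\quad\log J(\mathbf u)\le\Lambda(\tau)+O(n\log L). \tag{8}$$

Fix $j$, and let $\boldsymbol\lambda_1,\dots,\boldsymbol\lambda_T$ be the corresponding minimizers at $\mathbf u$. The hypothesis gives
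$$\sum_i\boldsymbol\lambda_i^T\mathbf G(\mathbf u)\boldsymbol\lambda_i\le2L^4Tk\tau_j^2,\qquad\operatorname{tr}\mathbf W(\mathbf u)\le2L^3k,\qquad\|\mathbf u\|^2\le2L^3n .$$
Also, $\mathbb E_\xi\|\mathbf B(\mathbf u^\xi)^T\boldsymbol\lambda\|^2\le2\boldsymbol\lambda^T\mathbf G(\mathbf u)\boldsymbol\lambda$ for every $\boldsymbol\lambda$. By Markov's inequality, with probability at least $1/2$ over $\boldsymbol\xi$ we have both
$$\sum_i\|\mathbf B(\mathbf u^\xi)^T\boldsymbol\lambda_i\|^2\le16L^4Tk\tau_j^2,\qquad\|\mathbf A(\mathbf u^\xi)-\mathbf A(\mathbf u)\|_F^2\le8L^3k. \tag{9}$$

The law of $\mathbf u^\xi$ has relative entropy at most $n\log(1/\epsilon)+\|\mathbf u\|^2/2\le2L^3n$ with respect to $\gamma$. We also have $bT/2\ge nL^4/4$. The data processing inequality for relative entropy and (7) therefore give
$$\Pr(\mathbf u^\xi\in\mathcal E_{j,\tau_j})\le\frac{2L^3n+\log2}{nL^4/4}<\frac12 .$$
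Hence some $\boldsymbol\xi$ satisfies (9) with $\mathbf u^\xi\notin\mathcal E_{j,\tau_j}$. For this $\boldsymbol\xi$ we must have $\nu_{(j+2)b}(\mathbf u^\xi)<L^3\tau_j$.

By (9), the $(b+1)$st singular value of $\mathbf B(\mathbf u^\xi)-\mathbf B(\mathbf u)$ is at most $\sqrt8L^2$. Weyl's inequality now yields
$$\nu_{(j+3)b}(\mathbf u)\le2L^3\tau_j .$$
As $j$ varies, this bounds all singular values after the first $4b$, in groups of $b$. For the first $4b$, concavity of the logarithm gives
$$\sum_{i\le4b}\log\nu_i(\mathbf u)\le2b\log\Big(1+\frac{\|\mathbf A(\mathbf u)\|_F^2}{4b}\Big)\le6k .$$
Adding these bounds proves (8).

**4) Volume of the image.** For an admissible $\tau$, let
$$\Phi(\mathbf u,\mathbf z)=\phi_\tau(\mathbf u)+\|\mathbf z\|^2/k,\qquad\mathcal Y_\tau=\{\mathbf q(\mathbf u)+\mathbf z:\Phi(\mathbf u,\mathbf z)\le L^3\}.$$
We show that
$$\log\operatorname{vol}(\mathcal Y_\tau)\le\Lambda(\tau)+O(n\log L). \tag{10}$$

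By Sard's theorem, the smooth map $(\mathbf u,\mathbf z)\mapsto\nabla\phi_\tau(\mathbf u)-\frac2k\mathbf A(\mathbf u)^T\mathbf z$ has a regular value $\mathbf a$ with $\|\mathbf a\|\le1/(2\sqrt n)$. Its level set $\Gamma$ is a $k$-dimensional submanifold of $\mathbb R^{n+k}$. Put $\Gamma'=\Gamma\cap\{\Phi\le2L^3\}$.

Given $\mathbf y\in\mathcal Y_\tau$, minimize $\Phi(\mathbf u,\mathbf y-\mathbf q(\mathbf u))-\mathbf a^T\mathbf u$ over $\mathbf u$. Since $|\mathbf a^T\mathbf u|\le(1+\Phi)/4$, a minimizer exists and has $\Phi\le2L^3$. The first order condition places $(\mathbf u,\mathbf y-\mathbf q(\mathbf u))$ on $\Gamma$. So $\mathcal Y_\tau$ lies in the image of $\Gamma'$ under $(\mathbf u,\mathbf z)\mapsto\mathbf q(\mathbf u)+\mathbf z$. The Jacobian of this map on any $k$-dimensional tangent space is at most $J(\mathbf u)$. By the area formula and (8),
$$\operatorname{vol}(\mathcal Y_\tau)\le e^{\Lambda(\tau)+O(n\log L)}\,\mathcal H^k(\Gamma'),$$
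where $\mathcal H^k$ is $k$-dimensional volume.

The set $\Gamma'$ lies in a ball of radius $\sqrt{2L^3n}$. Project it onto each of the at most $2^{n+k}$ coordinate $k$-planes. By the Cauchy–Binet formula, the absolute Jacobians of these projections sum to at least $1$ at every point. Hence
$$\mathcal H^k(\Gamma')\le2^{n+k}N_0\,(4\pi eL^3n/k)^{k/2},$$
where $N_0$ bounds the number of nonsingular preimages of a point under any one projection.

To bound $N_0$, write each $\boldsymbol\lambda$ in the score as $\mathbf g_{ji}+\mathbf R_j\mathbf v_{ji}$. Collect the $\mathbf v_{ji}$ into a vector $\mathbf v$ of dimension $r\le L^6n$. Each nonsingular preimage, together with its minimizing $\mathbf v$, solves the following square polynomial system.

| Equations | Number | Degree in $(\mathbf u,\mathbf z)$ | Degree in $\mathbf v$ |
|---|---|---|---|
| Stationarity in $\mathbf v$ | $r$ | $\le2L$ | $1$ |
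| Equations of $\Gamma$ | $n$ | $\le2L$ | $\le2$ |
| Fixed coordinates | $k$ | $1$ | $0$ |

This solution is nonsingular. Indeed, the Hessian in $\mathbf v$ is positive definite, and its Schur complement is the derivative of the system with $\mathbf v$ eliminated.

We apply the two-group Bézout theorem [17]. It states that a square system in $\mathbb C^{n_1}\times\mathbb C^{n_2}$ with bidegrees at most $(d_i,e_i)$ has no more nonsingular solutions than the coefficient of $X^{n_1}Y^{n_2}$ in $\prod_i(d_iX+e_iY)$. So $N_0$ is at most the coefficient of $X^{n+k}Y^r$ in
$$(2LX+Y)^r(2LX+2Y)^nX^k .$$
This gives
$$N_0\le(4L)^n\binom{r+n}n\le\big(4eL(L^6+1)\big)^n,$$
which proves (10).

**5) Entropy.** Define the label $\chi=\tau(\mathbf s)$ if $\phi_{\tau(\mathbf s)}(\mathbf s)+\|\mathbf z\|^2/k\le L^3$, and $\chi=*$ otherwise. In the first case $\nu_b(\mathbf s)^2\le1+L^4e^{2L}$, so $\chi$ is admissible and $\mathbf y'\in\mathcal Y_\chi$. There are at most $(4L)^L+1$ labels, so $H(\chi)=O(n\log L)$.

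By (7), the probability $p_*$ of the label $*$ is at most $22/L^2$. Since $\mathbb E\|\mathbf y'\|^2\le2ke^L$,
$$p_*\,h(\mathbf y'\mid\chi=*)\le p_*\frac k2\log\frac{4\pi e^{L+1}}{p_*}=O(k).$$
Using (10), then (6) and $J\ge1$, we obtain
$$h(\mathbf y')\le H(\chi)+O(k)+\sum_{\tau\text{ admissible}}\Pr(\chi=\tau)\log\operatorname{vol}(\mathcal Y_\tau)\le\mathbb E\log J(\mathbf s)+O(n\log L).$$
∎
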